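\documentclass[a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{Validity and integration of the modulation equations\\
for lumps in a mean field in the Kadomtsev-Petviashvili equation}
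\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modulation equations for a lump of the Kadomtsev-Petviashvili I (KPI) equation in a slowly varying mean field, obtained formally by Biondini, Dyachenko, Hoefer and Ossi, are derived rigorously. The mean field varies on the scale $1/\e$, has arbitrary size, and is either localized and two-dimensional or step-like. Every solution that starts within a small distance $\delta$ of a lump on this field, in the energy norm, is shown to stay within $O(\delta+\e\sqrt{\log(1/\e)})$ of a lump on any bounded interval of slow time on which the mean field is smooth. The lump parameters obey the modulation equations up to the square of this error. The rate $\e\sqrt{\log(1/\e)}$ is proved to be optimal. Moreover, for lumps above an explicit amplitude threshold, the (2+1)-dimensional modulation system is integrated over an arbitrary localized mean field by a hodograph formula. Finally, the laws of transmission and trapping by a smooth rarefaction wave are established for the KPI equation, together with the phase shifts.
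\end{abstract}

\section{Introduction}

The Kadomtsev-Petviashvili equation \cite{KP} describes long, weakly nonlinear waves with weak transverse dependence. Its KPI variant has rational solitary waves, called lumps, that decay in every direction \cite{MZBIM,SA}. Liu and Wei \cite{LW} proved that the lump is nondegenerate, has Morse index one, and is orbitally stable. The Cauchy problem is globally well posed in the energy space \cite{IKT}, and also for localized perturbations of nondecaying solutions \cite{GM,MST}.

The motion of a soliton through a large-scale mean flow has been studied extensively in one dimension \cite{ACEHL,Maiden}. Biondini, Dyachenko, Hoefer and Ossi \cite{BDHO} recently carried this theory over to lumps. From a multiple scale ansatz they obtained a system for the two lump parameters, driven by a solution of the dispersionless KP (dKP) equation. They checked a necessary condition for its integrability, diagonalized its two-dimensional reductions, and confirmed its predictions for a rarefaction wave numerically. Among the problems they left open are a rigorous derivation of the system, for which they proposed developing an inverse scattering theory for nondecaying data, and the integration of the full (2+1)-dimensional system.

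For other equations, soliton dynamics in a slowly varying medium has been justified with Lyapunov functionals of the kind used in \cite{Weinstein}. Examples are the nonlinear Schr\"odinger \cite{FGJS,HZ}, Korteweg-de Vries (KdV) \cite{DS,Holmer} and Benjamin-Ono \cite{Zhang} equations. The closest result is that of Holmer \cite{Holmer}, who treated KdV solitons in a potential that is not small, with an error $O(\e^{1/2})$. We know of no such result for lumps. One difficulty is that the natural projections onto the family of lumps involve functions that decay like $1/|\x|$, and so are not square integrable.

In this work we address both problems. In section~\ref{s:derivation} we prove that the modulation equations govern all KPI solutions that start near a lump on a smooth localized or step-like mean field, and that they are accurate to second order, up to a logarithm (Theorem~\ref{t:main}). We also show that our bound on the distance to the lumps is sharp (Theorem~\ref{t:sharp}). The proofs do not use inverse scattering. In section~\ref{s:integration} we relate the modulation equations to the dKP Lax pair at a complex value of the spectral variable, and we integrate them for lumps that are large compared with the mean field (Theorem~\ref{t:int}). In section~\ref{s:rw} we apply the results to rarefaction waves. Section~\ref{s:discussion} offers some concluding remarks, and the appendix collects three auxiliary facts.

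\section{Rigorous derivation of the lump modulation equations}
\label{s:derivation}

\subsection{Lumps, mean fields and integral identities}

We use the normalization of \cite{BDHO},
\begin{equation}\label{e:KP}
u_t+uu_x+u_{xxx}-v_y=0,\qquad v_x=u_y .
\end{equation}
Write $\x=(x,y)$ and $r=(1+|\x|^2)^{1/2}$. Let $D=\partial_x^{-1}\partial_y$ be the Fourier multiplier with real symbol $k_y/k_x$. The $L^2(\R^2)$ product and norm are $\ip{\cdot}{\cdot}$ and $\|\cdot\|_2$. The energy space $\cE$ consists of the real functions with
\[
\|f\|^2=\|f\|_2^2+\|f_x\|_2^2+\|Df\|_2^2<\infty .
\]
Since $2|k_y|\le k_x^2+k_y^2/k_x^2$, we have $\cE\subset H^{1/2}\subset L^3$. Note also that $\|G_x\|^2=\|\nabla G\|_2^2+\|G_{xx}\|_2^2$.

We label the lumps by $\p=(p_1,p_2)=(a,aq)$, with $a>0$ and $q\in\R$:
\begin{equation}\label{e:lump}
\Phi=12\,\partial_x\log\big[(x+qy)^2+a^2y^2+3/a^2\big],\qquad U=U_\p=\Phi_x,\qquad DU=\Phi_y .
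\end{equation}
Under $\x\mapsto-\x$, the function $\Phi$ is odd and $U$ is even. Locally uniformly in $\p$, we have $|\partial_\x^\alpha\partial_\p^{\alpha'}\Phi|\le C r^{-1-|\alpha|}$. Define the momentum and the energy by
\[
\p[f]=\frac1{96\pi}\big(\ip ff,\ip f{Df}\big),\qquad E[f]=\int\big(\tfrac12f_x^2+\tfrac12(Df)^2-\tfrac16f^3\big)\,\dd\x .
\]
Direct integration gives $\p[U_\p]=\p$, as in \cite{BDHO}. The traveling wave equation says that $U$ is a critical point of
\[
\Lambda[f]=E[f]+\tfrac12(a^2+q^2)\ip ff-q\ip f{Df}.
\]
The Hessian at $U$ is $\cL=-\partial_x^2+(D-q)^2+a^2-U$, which we regard as a bounded symmetric form on $\cE$. From $\Lambda'[U]=0$ and its derivatives in $a$ and $q$ we get
\begin{equation}\label{e:Lid}
\nabla_\p E[U_\p]=-48\pi\,(a^2+q^2,-2q),\qquad \cL\,\partial_aU=-2aU,\qquad \cL\,\partial_qU=2(D-q)U .
\end{equation}
The results of \cite{LW} imply (see the appendix) that, locally uniformly in $\p$,
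\begin{equation}\label{e:coercive}
\ip{\cL f}f\ge c\|f\|^2-C\big(\ip fU^2+|\ip f{\nabla U}|^2\big),\qquad f\in\cE,\quad c>0.
\end{equation}

Next, let $\X=(X,Y)=\e\x$ and $T=\e t$. A \emph{mean field} is a solution on an interval $[0,T_*]$ of the dKP equation
\begin{equation}\label{e:dKP}
\ub_T+\ub\ub_X-\vb_Y=0,\qquad \vb_X=\ub_Y,
\end{equation}
of one of the following two kinds:
\begin{itemize}
\item[(i)] \emph{localized}: $\ub,\vb\in C([0,T_*];H^s(\R^2))$ for all $s$;
\item[(ii)] \emph{step-like}: $\vb=0$, $\ub=\ub(X,T)$ is smooth, and $\ub_X(\cdot,0)$ has compact support.
\end{itemize}
Neither $\ub$ nor $T_*$ is assumed to be small. The modulation system of \cite{BDHO} consists of \eqref{e:dKP} and
\begin{equation}\label{e:mod}
\p_T+(\ub+a^2+q^2)\,\p_X-2q\,\p_Y+a\nabla\ub=0 .
\end{equation}
An individual lump is predicted to follow a characteristic $(\X(T),\PP(T))$, where $\PP=(a,aq)$:
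\begin{equation}\label{e:char}
\frac{\dd\X}{\dd T}=(\ub+a^2+q^2,\,-2q),\qquad \frac{\dd\PP}{\dd T}=-a\nabla\ub,\qquad (\X,\PP)(0)=(\X_0,\p_0).
\end{equation}
Fix a compact set $\cK_0\subset\{a>0\}$ of initial values $\p_0$. Since $\ub$ and $\nabla\ub$ are bounded, all these characteristics exist on $[0,T_*]$, and $\PP$ remains in a compact subset of the interior of a fixed compact convex set $\cK\subset\{a>0\}$. Unless stated otherwise, constants in this section depend only on the mean field, $T_*$ and $\cK_0$.

Let $b(\x,t)$ be the solution of \eqref{e:KP} with initial value $\ub(\e\x,0)$. It is the background in the absence of the lump. We show in the appendix that, for small $\e$ and $0\le t\le T_*/\e$,
\begin{equation}\label{e:b}
\begin{gathered}
|\partial_\x^\alpha b|\le C\e^{|\alpha|}\quad(|\alpha|\le3),\\
|\partial_\x^\alpha b_t|\le C\e^{1+|\alpha|},\qquad
\big|\partial_\x^\alpha\big(b-\ub(\e\x,\e t)\big)\big|\le C\e^{2+|\alpha|}\quad(|\alpha|\le1).
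\end{gathered}
\end{equation}
The function $u=b+w$ solves \eqref{e:KP} when
\begin{equation}\label{e:w}
w_t=-w_{xxx}+(Dw)_y-\big(\tfrac12w^2+bw\big)_x .
\end{equation}
For every $w_0\in\cE$, this equation has a unique solution $w\in C([0,T_*/\e];\cE)$ with $w(0)=w_0$. It satisfies the following exact identities, which are also justified in the appendix:
\begin{subequations}\label{e:laws}
\begin{align}
96\pi\frac{\dd}{\dd t}\p[w]&=-\int w^2\,\nabla b\,\dd\x,\label{e:lawp}\\
\frac{\dd}{\dd t}E[w]&=\int\Big[b_x\big(\tfrac12(Dw)^2-\tfrac32w_x^2+\tfrac13w^3\big)-b_y\,wDw+\tfrac12b_{xxx}w^2\Big]\dd\x .\label{e:lawE}
\end{align}
\end{subequations}
The first is the momentum balance on which the formal derivation in \cite{BDHO} rests.

\subsection{Evolution of the lump parameters}

Take $\X_0\in\R^2$ and $w_0\in\cE$ with $\p_0=\p[w_0]\in\cK_0$. Set
\begin{equation}\label{e:delta}
\delta=\|w_0-U_{\p_0}(\cdot-\X_0/\e)\|,\qquad \ell=\log(1/\e),\qquad h=\e\sqrt\ell,
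\end{equation}
and suppose that $\delta$ and $\e$ are small. This covers a full neighborhood of each lump: if $w_0$ is within $d$ of some lump, it is within $Cd$ of a lump with momentum $\p[w_0]$.

We \emph{define} the lump parameters at time $t$ by $\p(t)=\p[w(t)]$, and we write $U=U_{\p(t)}$. The center $\z(t)$ and the remainder $\eta$ are defined by
\begin{equation}\label{e:decomp}
w(\x+\z(t),t)=U(\x)+\eta(\x,t),\qquad \ip\eta{\nabla U}=0 .
\end{equation}
Put
\[
n=\|\eta\|,\qquad \rho=(n^2+h^2)^{1/2}.
\]
The Jacobian of the orthogonality conditions with respect to $\z$ is the Gram matrix of $U_x,U_y$, up to $O(n)$. Also $\p\in C^1$ by \eqref{e:lawp}, and $w\in C^1(H^{-2})$ by \eqref{e:w}. The implicit function theorem therefore gives a $C^1$ center with $|\z(0)-\X_0/\e|+n(0)\le C\delta$. It can be continued as long as
\begin{equation}\label{e:boot}
\p(t)\in\cK,\qquad n(t)\le n_0,
\end{equation}
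where $n_0$ is a small constant. We work on the maximal subinterval of $[0,T_*/\e]$ starting at $0$ on which \eqref{e:boot} holds. Since $U+\eta$ and $U$ have the same momentum,
\begin{equation}\label{e:quad}
2\ip\eta U=-\ip\eta\eta=O(n^2),\qquad 2\ip\eta{DU}=-\ip\eta{D\eta}=O(n^2).
\end{equation}

Introduce the variation of the background about the center, and the velocity defect,
\[
\beta(\x,t)=b(\x+\z,t)-b(\z,t),\qquad \m=\dot\z-\big(b(\z,t)+a^2+q^2,\,-2q\big).
\]
In the moving frame, \eqref{e:w} reads $(U+\eta)_t=\m\cdot\nabla(U+\eta)+\partial_x[\cL\eta-\frac12\eta^2-\beta(U+\eta)]$. Hence every test function $G\in C(H^3)\cap C^1(H^2)$ satisfies
\begin{equation}\label{e:test}
\begin{split}
\frac{\dd}{\dd t}\ip\eta G={}&\ip\eta{G_t}-\dot\p\cdot\ip{\nabla_\p U}G+\m\cdot\ip{\nabla U}G-\m\cdot\ip\eta{\nabla G}\\
&-\ip{\cL\eta}{G_x}+\tfrac12\ip{\eta^2}{G_x}+\ip{\beta U}{G_x}+\ip{\beta\eta}{G_x}.
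\end{split}
\end{equation}

The logarithm enters through the following estimates. Let $\mu=\min(\e r,1)$. Suppose that $g(0)=0$ and $|\partial^\alpha g|\le C\e^{|\alpha|}$ for $|\alpha|\le2$. Then $|g|\le C\mu$, and the even part of $g$ is bounded by $C\mu^2$. Integration in polar coordinates gives
\begin{equation}\label{e:log}
\|\mu r^{-2}\|_2\le Ch,\qquad |\ip gA|\le Ch^2\quad\text{if $A$ is even and }|A|\le Cr^{-4}.
\end{equation}
By \eqref{e:b}, this applies to $g=\beta$ and to the components of $\e^{-1}(\nabla\beta-\nabla\beta(0))$.

\paragraph{The momentum.}
Write \eqref{e:lawp} as
\[
96\pi\big(\dot\p+a\nabla b(\z,t)\big)=-\int\big(\nabla\beta-\nabla\beta(0)\big)(U^2+2U\eta+\eta^2)\,\dd\x .
\]
By \eqref{e:log}, the three terms on the right are $O(\e h^2)$, $O(\e hn)$ and $O(\e n^2)$. Thus
\begin{equation}\label{e:pdot}
\dot\p=-a\nabla b(\z,t)+O(\e\rho^2),\qquad |\dot\p|\le C\e .
\end{equation}

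\paragraph{The position.}
Take $G=U_x$ and $G=U_y$ in \eqref{e:test}. The left-hand side vanishes, the matrix multiplying $\m$ is invertible, and the other terms are $O(n+\e)$. Therefore
\begin{equation}\label{e:m}
|\m|\le C\rho,\qquad|\dot\z|\le C .
\end{equation}
This bound is only of first order. We now show that $\m$ is a time derivative up to second-order terms. Like \cite{BSS}, we test against antiderivatives of the parameter derivatives of the solitary wave, which here must be truncated. Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put
\[
\G=(G_1,G_2),\qquad G_j=\chi(\e r)\,\partial_{p_j}\Phi .
\]
These functions are odd. The decay of $\Phi$ and \eqref{e:pdot} give
\begin{equation}\label{e:G}
\|G_j\|_2\le Ch/\e,\quad \|\partial_tG_j\|_2\le Ch,\quad |\nabla G_j|\le Cr^{-2},\quad \|\partial_xG_j-\partial_{p_j}U\|\le C\e .
\end{equation}
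Consider the eight terms on the right of \eqref{e:test} with $G=G_j$. The first is $O(hn)$, and the second vanishes by parity. In the third, since $\nabla\Phi=(U,DU)$,
\[
\ip{\nabla U}{G_j}=-\ip U{\partial_{p_j}\nabla\Phi}+O(\e^2)=-48\pi\,\partial_{p_j}\p[U_\p]+O(\e^2),
\]
so this term equals $-48\pi m_j+O(\e^2)$. The fourth is $O(\rho n)$. The fifth is $-\ip\eta{\cL\partial_{p_j}U}+O(\e n)$. By \eqref{e:Lid}, $\cL\partial_{p_j}U$ is a combination of $U$ and $DU$, so this term is $O(\rho^2)$ by \eqref{e:quad}. The last three are $O(n^2)$, $O(h^2)$ and $O(hn)$, by \eqref{e:log} and because $U\partial_xG_j$ is even. Altogether,
\begin{equation}\label{e:nf}
\frac{\dd}{\dd t}\ip\eta\G=-48\pi\,\m+O(\rho^2).
\end{equation}

\subsection{Control of the remainder}

The Hamiltonian of \eqref{e:w} contains the term $-\frac12\int bw^2$, which can destroy coercivity when $b$ is large. We use instead the excess of the free energy over that of the lump with the same momentum,
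\[
\Delta=E[w]-E[U]=\Lambda[U+\eta]-\Lambda[U]=\tfrac12\ip{\cL\eta}\eta-\tfrac16\int\eta^3\,\dd\x .
\]
If $n_0$ is small, then \eqref{e:coercive}, \eqref{e:decomp} and \eqref{e:quad} give
\begin{equation}\label{e:Delta}
cn^2\le\Delta\le Cn^2 .
\end{equation}
By \eqref{e:laws} and the first identity in \eqref{e:Lid}, we have $\dot\Delta=J[U+\eta]$, where
\[
J[f]=\int\Big[\beta_x\big(\tfrac12(Df)^2-\tfrac32f_x^2+\tfrac13f^3-\tfrac12(a^2+q^2)f^2\big)+\beta_y\big(qf^2-fDf\big)+\tfrac12\beta_{xxx}f^2\Big]\dd\x .
\]
Only derivatives of $\beta$ appear, so $J$ is a continuous cubic polynomial on $\cE$ with coefficients $O(\e)$. For $f\in\cE\cap H^2$, integration by parts shows that $J[f]=-\ip{\Lambda'[f]}{(\beta f)_x}$. Put $F=\beta U$. Since $\Lambda'[U]=0$, we get $J[U]=0$ and $J'[U]\eta=-\ip{\cL\eta}{F_x}$, first for $\eta\in\cE\cap H^2$ and then for all $\eta\in\cE$ by density. Thus
\begin{equation}\label{e:Deltadot}
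\dot\Delta=-\ip{\cL\eta}{F_x}+O(\e n^2).
\end{equation}

The linear term is of size $\e n$, which is too large over times of order $1/\e$. We remove it with a correction of the type used for KdV in \cite{DS}, by taking $G=F$ in \eqref{e:test}. We have $\beta_t=g(\cdot+\z)-g(\z)$ with $g=b_t+\dot\z\cdot\nabla b$, so $|\beta_t|\le C\e\mu$ by \eqref{e:b} and \eqref{e:m}. It follows that
\[
\|F\|_2\le Ch,\qquad \|F_t\|_2\le C\e h,\qquad |\nabla F|\le C\e r^{-2}.
\]
Furthermore, $\ip{\beta U}{F_x}=\ip F{F_x}=0$, while \eqref{e:log} yields
\[
\ip{\nabla_\p U}F=O(h^2),\qquad \ip{\beta\eta}{F_x}=O(\e hn),\qquad
\ip{\nabla U}F=-\tfrac12\ip{U^2}{\nabla\beta}=-48\pi a\nabla b(\z,t)+O(\e h^2).
\]
Hence
\begin{equation}\label{e:Fdot}
\frac{\dd}{\dd t}\ip\eta F=-\ip{\cL\eta}{F_x}-48\pi a\,\m\cdot\nabla b(\z,t)+O(\e\rho^2).
\end{equation}
The new term containing $\m$ can in turn be removed with \eqref{e:nf}. We therefore define
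\begin{equation}\label{e:Lyap}
\mathcal F=\Delta-\ip\eta F+a\nabla b(\z,t)\cdot\ip\eta\G+C_1h^2 .
\end{equation}
The two middle terms are $O(hn)$. For a large enough constant $C_1$, \eqref{e:Delta} then gives $c\rho^2\le\mathcal F\le C\rho^2$. The time derivative of $a\nabla b(\z,t)$ is $O(\e^2)$, and so contributes $O(\e hn)$ to $\dot{\mathcal F}$ by \eqref{e:G}. The explicit terms in \eqref{e:nf}, \eqref{e:Deltadot} and \eqref{e:Fdot} cancel. Thus $|\dot{\mathcal F}|\le C\e\mathcal F$, and Gronwall's inequality gives
\begin{equation}\label{e:rho}
\rho(t)\le Ce^{C\e t}\rho(0)\le C(\delta+h).
\end{equation}

It remains to compare the parameters with \eqref{e:char}. Let $\mathbf Z=\e\big(\z+\ip\eta\G/(48\pi)\big)$. By \eqref{e:G}, $|\mathbf Z-\e\z|\le Chn\le C\rho^2$. Then \eqref{e:nf}, \eqref{e:pdot} and \eqref{e:b} give
\[
\frac{\dd\mathbf Z}{\dd T}=\big(\ub(\mathbf Z,T)+a^2+q^2,\,-2q\big)+O(\rho^2),\qquad
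\frac{\dd\p}{\dd T}=-a\nabla\ub(\mathbf Z,T)+O(\rho^2),
\]
with $\p(0)=\p_0$ and $|\mathbf Z(0)-\X_0|\le Ch\delta$. The vector field in \eqref{e:char} is Lipschitz on $\R^2\times\cK$, so $|\mathbf Z-\X|+|\p-\PP|\le C(\delta^2+h^2)$. For small $\delta+\e$, this bound and \eqref{e:rho} keep $\p$ away from the boundary of $\cK$ and keep $n\le n_0/2$. Hence \eqref{e:boot} holds up to $t=T_*/\e$. We have proved the main result of this work.

\begin{theorem}\label{t:main}
Fix a localized or step-like mean field on $[0,T_*]$ and a compact set $\cK_0\subset\{a>0\}$. There are $C,\delta_0>0$ with the following property. Let $\X_0\in\R^2$ and $w_0\in\cE$ satisfy $\p_0=\p[w_0]\in\cK_0$ and $\delta+\e\le\delta_0$, with $\delta$ as in \eqref{e:delta}. Let $u=b+w$ be the KPI solution with initial value $\ub(\e\x,0)+w_0$, and let $(\X,\PP)$ solve \eqref{e:char}. Then there are $C^1$ functions $\p(t)$ and $\z(t)$ such that, for $0\le t\le T_*/\e$,
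\begin{subequations}
\begin{align}
\big\|u(t)-b(t)-U_{\p(t)}(\cdot-\z(t))\big\|&\le C\big(\delta+\e\sqrt{\log(1/\e)}\,\big),\label{e:main1}\\
|\p(t)-\PP(\e t)|+|\e\z(t)-\X(\e t)|&\le C\big(\delta^2+\e^2\log(1/\e)\big).\label{e:main2}
\end{align}
\end{subequations}
\end{theorem}

Combining the two estimates gives
\begin{equation}\label{e:main3}
\big\|u(t)-b(t)-U_{\PP(\e t)}\big(\cdot-\X(\e t)/\e\big)\big\|\le C\big(\delta^2/\e+\e\log(1/\e)\big).
\end{equation}
So if $\delta=o(\e^{1/2})$, the modulation equations locate the lump to within a vanishing fraction of its width after a time of order $1/\e$. For a localized mean field, the appendix shows that $\|b-\ub(\e\cdot,\e t)\|\le C\e$. In that case $b$ can be replaced by the dKP solution in \eqref{e:main1} and \eqref{e:main3}.

\subsection{Optimality of the error estimate}

We now show that no choice of initial data or of lump parameters improves the rate $h$ in \eqref{e:main1}. Suppose that $|\ub_X(\X(T_0),T_0)|\ge\gamma>0$ for some $T_0\in[0,T_*]$. Let $I\subset[0,T_*/\e]$ be an interval of length $\e^{-1/2}$ containing $t_0=T_0/\e$, and let $N=\max_In$. Define
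\[
W_\p=(xU_\p)_x-a\,\partial_{p_1}U_\p,\qquad \Theta=\chi(\e^{1/4}r)\,r^2\,W_{\p(t_0)} .
\]
By \eqref{e:lump}, for $|\x|\ge1$ the function $W_\p$ equals a smooth homogeneous function of degree $-2$, up to $O(r^{-4})$. On the axis $y=0$ we have $U=-24/x^2+O(x^{-4})$ and $\partial_{p_1}U=O(x^{-4})$, so this homogeneous function equals $24/x^2$ there. Since $|\p(t)-\p(t_0)|\le C\e^{1/2}$ on $I$, it follows that
\begin{equation}\label{e:W}
\ip{W_{\p(t)}}\Theta\ge c\,\ell,\qquad t\in I .
\end{equation}
The function $\Theta$ is even and independent of time, with $|\partial^\alpha\Theta|\le Cr^{-|\alpha|}$. In particular, $\|\Theta\|_2\le C\e^{-1/4}$ and $\|\Theta_x\|\le C\sqrt\ell$.

Take $G=\Theta$ in \eqref{e:test}. The first and third terms on the right vanish, and the other terms containing $\eta$ are $O(N\sqrt\ell)$. In the remaining two we use \eqref{e:pdot}, the expansion $\beta=\x\cdot\nabla b(\z,t)+O(\e^2r^2)$, and the identity $a\,\partial_{p_2}U=yU_x$. The contributions of $b_y$ cancel, leaving
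\[
\frac{\dd}{\dd t}\ip\eta\Theta=-b_x(\z,t)\ip{W_{\p(t)}}\Theta+O\big(N\sqrt\ell+\e\rho^2\ell+\e^{7/4}\big).
\]
For small $\delta+\e$, \eqref{e:b} and \eqref{e:main2} show that $b_x(\z,t)$ has a fixed sign on $I$ and modulus at least $\gamma\e/2$. The average of the left-hand side over $I$ is $O(N\e^{1/4})$. Averaging and using \eqref{e:W}, we get $c\gamma\e\ell\le CN\sqrt\ell$, that is, $N\ge c\gamma h$.

Finally, $n$ is controlled by the distance from $w$ to the set $\mathcal M$ of all translates of all lumps. Indeed, suppose that $d=\|w-U_{\p'}(\cdot-\z-\mathbf s)\|\le n$. Comparing momenta gives $|\p'-\p|\le Cd$, so $\eta=U(\cdot-\mathbf s)-U+O(d)$ in $\cE$. Since $n$ is small, so is $\mathbf s$. Pairing with $\nabla U$ gives $|\mathbf s|\le C(d+|\mathbf s|^2)$. Thus $|\mathbf s|\le Cd$ and $n\le Cd$. This proves the following.

\begin{theorem}\label{t:sharp}
In the setting of Theorem~\ref{t:main}, suppose that $|\ub_X|\ge\gamma>0$ at some point of the characteristic. If $\delta+\e$ is small enough, depending also on $\gamma$, then
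\[
\max_{0\le t\le T_*/\e}\dist_\cE\big(u(t)-b(t),\mathcal M\big)\ge c\,\gamma\,\e\sqrt{\log(1/\e)} .
\]
\end{theorem}

\section{Lax pair, first integrals, and hodograph solution}
\label{s:integration}

\subsection{Complex form of the modulation equations}

Put $\kappa=q+ia$, and denote complex conjugation by an asterisk. Then \eqref{e:char} becomes
\begin{equation}\label{e:complex}
\frac{\dd X}{\dd T}=\ub+|\kappa|^2,\qquad \frac{\dd Y}{\dd T}=-(\kappa+\kappa^*),\qquad \frac{\dd\kappa}{\dd T}=\kappa^*\ub_X-\ub_Y .
\end{equation}
The dKP equation has a well-known Lax pair of commuting vector fields (see, e.g., \cite{MS,TT}), which in our normalization is
\[
L_1=\partial_Y-\kappa\partial_X-\ub_X\partial_\kappa,\qquad
L_2=\partial_T-(\kappa^2-\ub)\partial_X-(\kappa\ub_X+\ub_Y)\partial_\kappa .
\]
On functions holomorphic in $\kappa$, the derivative along \eqref{e:complex} is exactly $L_2-2qL_1$. Hence \emph{every solution of the dKP Lax pair that is holomorphic in $\kappa$ is a first integral of the lump motion}. A related use of the dispersionless Lax pair for solitons in one dimension appears in \cite{Kam}. We now construct a complete set of such integrals. The action function used below is standard in dKP theory \cite{KG,TT}; what we need is its existence on the whole plane for complex values of the spectral parameter.

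\subsection{Construction of the action}

Let the mean field be localized. Let $\cA$ be the Wiener algebra of functions $f=\int e^{i\mathbf k\cdot\X}\hat f\,\dd\mathbf k$, with norm $\|f\|_\cA=\|\hat f\|_{L^1}\ge\|f\|_\infty$. Choose
\[
M>\max_{0\le T\le T_*}\|\ub(T)\|_\cA,\qquad \Omega=\{\lambda\in\mathbb C:\im\lambda\ge2\sqrt M\}.
\]
Because the symbol of $D$ is real, $(D-\lambda)^{-1}$ has norm at most $1/(2\sqrt M)$ on $\cA$ for $\lambda\in\Omega$. At each fixed $T$, the right-hand side of
\begin{equation}\label{e:fixed}
f=(D-\lambda)^{-1}\big(\tfrac12f^2-\ub\big)
\end{equation}
therefore maps the ball $\|f\|_\cA\le\frac23\sqrt M$ into its interior, with Lipschitz constant $\frac13$. Let $f(\X,T;\lambda)$ be the fixed point. By the implicit function theorem it depends analytically on $\lambda$ and on $\ub\in\cA$. By translation invariance, it is then smooth in $\X$ and $C^1$ in $T$, with derivatives in $\cA$. From $f_\lambda=(D-\lambda)^{-1}(f+ff_\lambda)$ we get $\|f_\lambda\|_\cA\le\frac12$.

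Set
\[
K=\lambda+f,\qquad A=\tfrac12K^2-\ub,\qquad B=\tfrac13K^3-\ub K-\vb .
\]
Equation \eqref{e:fixed} gives $K_Y=A_X$. Let $g=K_T-B_X\in\cA$. Using $K_Y=KK_X-\ub_X$ and \eqref{e:dKP}, we find
\[
A_T-B_Y=Kg-(\ub_T+\ub\ub_X-\vb_Y)=Kg,\qquad g_Y=(A_T-B_Y)_X=(Kg)_X .
\]
The last equation means that $g=(D-\lambda)^{-1}(fg)$. So $\|g\|_\cA\le\frac13\|g\|_\cA$, and $g=0$. Thus there is a function $S(\X,T;\lambda)$, holomorphic in $\lambda$, such that
\begin{equation}\label{e:S}
S_X=K,\qquad S_Y=A,\qquad S_T=B,\qquad S(0,0;\lambda)=0 .
\end{equation}

\subsection{Solution of the modulation system}

The relations $K_Y=A_X$ and $K_T=B_X$ imply
\[
K_T+(\ub+|K|^2)K_X-(K+K^*)K_Y=K^*\ub_X-\ub_Y .
\]
Hence a solution of \eqref{e:complex} that starts on the graph $\kappa=K(\X,T;\lambda)$ remains on it. Moreover, at fixed $\lambda$,
\begin{equation}\label{e:dS}
\dd S_\lambda=K_\lambda\big[\dd X+K\,\dd Y+(K^2-\ub)\,\dd T\big],
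\end{equation}
and the bracket vanishes along such a solution. So $S_\lambda$ is conserved.

We have $|K_\lambda|\ge\frac12$ and $\im K\ge\frac43\sqrt M$, and $K$ is bounded for fixed $\lambda$. By \eqref{e:dS}, the differential of $\X\mapsto S_\lambda$ then has a uniformly bounded inverse. By Hadamard's global inverse function theorem, this map is a diffeomorphism from $\R^2$ onto $\mathbb C$. Lastly, if $\im\kappa_0\ge3\sqrt M$, then $\lambda\mapsto\kappa_0-f(\X_0,0;\lambda)$ is a contraction of $\Omega$ into its interior. So there is exactly one $\lambda\in\Omega$ with $K(\X_0,0;\lambda)=\kappa_0$.

These facts also solve the field equations \eqref{e:mod}. Let $\Psi$ be any smooth complex function on $\Omega$, not necessarily holomorphic. Let $\lambda(\X,T)$ be a $C^1$ root of
\begin{equation}\label{e:hodo}
S_\lambda(\X,T;\lambda)=\Psi(\lambda)
\end{equation}
in the interior of $\Omega$. Suppose it is nondegenerate, meaning that the real Jacobian of $S_\lambda-\Psi$ with respect to $\lambda$ is nonzero. Follow the characteristic through a point $(\X,T)$ with $\kappa=K(\X,T;\lambda(\X,T))$. Along it, \eqref{e:hodo} continues to hold with the same value of $\lambda$. By local uniqueness of the root, the function $\lambda(\X,T)$ is constant on this curve. So $K(\X,T;\lambda(\X,T))$ obeys \eqref{e:complex} there, which is \eqref{e:mod}. In summary:

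\begin{theorem}\label{t:int}
Let the mean field be localized, and let $S$ be given by \eqref{e:fixed} and \eqref{e:S}.
\begin{itemize}
\item[(a)] Every characteristic with $a_0\ge3\sqrt M$ is determined by two complex first integrals, $\lambda$ and $S_\lambda$. Namely, $\lambda$ is the unique root in $\Omega$ of $S_X(\X_0,0;\lambda)=q_0+ia_0$; the position $\X(T)$ is the unique root of $S_\lambda(\X,T;\lambda)=S_\lambda(\X_0,0;\lambda)$; and $q+ia=S_X(\X(T),T;\lambda)$.
\item[(b)] Every nondegenerate root of \eqref{e:hodo} gives a solution $q+ia=K(\X,T;\lambda(\X,T))$ of \eqref{e:mod}.
\end{itemize}
\end{theorem}

The function $\Psi$ amounts to two real functions of two variables, the same freedom as in the initial data for \eqref{e:mod}. In fact, take any smooth data with $a_0\ge3\sqrt M$ for which $\X_0\mapsto\lambda$ is locally invertible. Then the choice $\Psi(\lambda)=S_\lambda(\X_0(\lambda),0;\lambda)$ gives the corresponding local solution. By Theorem~\ref{t:main}, the formulas in (a) describe true KPI solutions, with the error \eqref{e:main2}.

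\section{Transmission and trapping of lumps by a rarefaction wave}
\label{s:rw}

For a rarefaction wave the integration is explicit for lumps of every amplitude. Let $\ub_0$ be smooth and nondecreasing, with $\ub_0=0$ for $X\le0$ and $\ub_0=1$ for $X\ge\sigma$. The mean field
\[
\ub=\ub_0(s),\qquad X=s+T\ub_0(s)
\]
is step-like and smooth for all $T\ge0$, so Theorem~\ref{t:main} applies with any $T_*$. Consider a lump that starts at $X_0<0$. Along \eqref{e:complex} we have $(1+T\ub_0'(s))\,\dd s/\dd T=|\kappa|^2$. Differentiating in $T$ then verifies the two conservation laws
\begin{equation}\label{e:inv}
\kappa^2-2\ub_0(s)=\kappa_0^2,\qquad Y+\kappa T+\int_0^s\frac{\dd s'}{\kappa(s')}=Y_0+\frac{X_0}{\kappa_0},
\end{equation}
where $\kappa(s)=(\kappa_0^2+2\ub_0(s))^{1/2}$ is the root in the upper half-plane. The first combines two Riemann invariants found in \cite{BDHO}, and the second gives the trajectory.

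If $|\kappa|$ stays bounded away from zero, then $\dd s/\dd T\ge c/(1+T)$, so $s$ reaches $\sigma$ at a finite time $T_1$. By \eqref{e:inv}, this happens when $q_0\ne0$ or $a_0^2>2$. For $T\ge T_1$ we then have $X=X_1+(1+|\kappa_1|^2)T$ and $Y=Y_1-2q_1T$, where
\begin{equation}\label{e:out}
\kappa_1=q_1+ia_1=(\kappa_0^2+2)^{1/2},\qquad
Y_1+\frac{X_1}{\kappa_1}=Y_0+\frac{X_0}{\kappa_0}+\int_0^\sigma\Big(\frac1{\kappa_1}-\frac1{\kappa(s)}\Big)\dd s .
\end{equation}
The second equation determines both real numbers $X_1$ and $Y_1$.

If instead $q_0=0$ and $a_0^2\le2$, then $q=0$ and $a^2=a_0^2-2\ub_0(s)$. Since $a$ is positive at all finite times, $s$ never reaches $\sigma$. The nonincreasing function $a$ must therefore tend to zero. Combining these facts with \eqref{e:main3} gives the following.

\begin{corollary}
Let $u$ solve \eqref{e:KP} with initial value $\ub_0(\e x)+U_{\p_0}(\x-\X_0/\e)$, where $X_0<0$.
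\begin{itemize}
\item[(a)] (Transmission.) Suppose that $q_0\ne0$ or $a_0^2>2$, and let $\p_1=(a_1,a_1q_1)$. For every $T_*>T_1$, all small $\e$, and $T_1\le\e t\le T_*$,
\[
\big\|u-b-U_{\p_1}\big(x-X_1/\e-(1+|\kappa_1|^2)t,\;y-Y_1/\e+2q_1t\big)\big\|\le C\e\log(1/\e).
\]
\item[(b)] (Trapping.) Suppose that $q_0=0$ and $a_0^2\le2$. For every $\nu>0$, every sufficiently large $T_*$ and all small $\e$, the function $u-b$ at $t=T_*/\e$ is within $C\e\log(1/\e)$ of a lump with $a<\nu$ whose center lies inside the rarefaction wave.
\end{itemize}
In both cases $C$ and the bound on $\e$ depend on $T_*$.
\end{corollary}

As $\sigma\to0$ the integral in \eqref{e:out} vanishes, and one recovers the phase shifts predicted in \cite{BDHO} for a sharp step.

\section{Discussion and open problems}
\label{s:discussion}

We have shown that the lump modulation system of \cite{BDHO} describes an open set of KPI solutions, for mean fields of any size. The parameters are predicted to order $\e^2\log(1/\e)$, although the shape of the solution differs from that of a lump at order $\e\sqrt{\log(1/\e)}$. The logarithm comes from the algebraic tail of the lump, and by Theorem~\ref{t:sharp} it cannot be removed from the shape estimate. We do not claim that the parameter estimate \eqref{e:main2} is sharp.

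Several questions remain open. Theorem~\ref{t:main} concerns one lump, a smooth mean field and bounded slow times. It does not cover a discontinuous step, a dispersive shock wave, or the limit $t\to\infty$ at fixed $\e$, in which a trapped lump would eventually become as wide as the background. The relation between the lump motion and the Lax pair holds at every amplitude, but for localized mean fields we constructed global first integrals only when $a_0\ge3\sqrt M$. It would be interesting to know how far the solution of \eqref{e:fixed} can be continued toward the real $\lambda$ axis, and whether its breakdown is connected with trapping.

\section*{Appendix}

\paragraph{The background solution.}
Write $b=(\ub+\e^2R)(\X,T)$. By \eqref{e:dKP}, equation \eqref{e:KP} becomes
\[
R_T+\e^2R_{XXX}-\partial_YDR=-\partial_XQ,\qquad Q=\ub R+\tfrac12\e^2R^2+\ub_{XX},\qquad R(0)=0 .
\]
In the step-like case this is posed on the line, without the $Y$ term. The constant coefficient operator on the left is skew-adjoint on every $H^s$. The classical energy method therefore gives a local solution, with
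\[
\frac{\dd}{\dd T}\|R\|_{H^s}\le C_s\big(1+\|R\|_{H^s}+\e^2\|\nabla R\|_\infty\|R\|_{H^s}\big),\qquad s\ge3.
\]
Taking $s=6$ shows that, for small $\e$, the solution exists on $[0,T_*]$ and is bounded in $H^6$ uniformly in $\e$. All higher norms then remain finite. In the localized case, Duhamel's formula and $D\partial_X=\partial_Y$ give $\|DR(T)\|_{H^{s-1}}\le\int_0^T\|Q\|_{H^s}\,\dd T'$. In both cases the equation now bounds $R_T$ in $H^3$, and \eqref{e:b} follows from Sobolev embedding. Moreover, $b$ and $b_t$ are continuous in time with all spatial derivatives bounded. In the localized case, rescaling gives $\|\e^2R(\e\cdot)\|\le C\e$.

\paragraph{The Cauchy problem and the integral identities.}
Let $\cE^s$ be the space of $f$ such that $(1-\partial_x^2)^{(s-1)/2}f\in\cE$. Guo and Molinet \cite[Theorems 1.1 and 1.3]{GM} proved that, for $s\ge1$, the KPI equation has a unique global solution in $C(\R_+;\cE^s)$ for data in $\cE^s$, depending continuously on the data. They proved the same for \eqref{e:w} when $b$ is a smooth global KPI solution that is bounded, with its spatial derivatives, on bounded time intervals. In the localized case we apply the first statement to $u=b+w$. In the step-like case we apply the second, since KdV solutions with smooth step-like data are global \cite{ILS}.

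For large $s$, the term $\mathcal N=-(\frac12w^2+bw)_x$ belongs to $C(\cE)$, and $D\mathcal N=-(\frac12w^2+bw)_y$. The linear flow is unitary and commutes with $\partial_x$ and $D$. Hence the time derivatives of $\ip ww$, $\ip w{Dw}$ and $E[w]$ are, respectively,
\[
2\ip w{\mathcal N},\qquad 2\ip w{D\mathcal N},\qquad \ip{w_x}{\mathcal N_x}+\ip{Dw}{D\mathcal N}-\tfrac12\ip{w^2}{w_t},
\]
where the last pairing is between $H^1$ and $H^{-1}$. Integrating by parts with $(Dw)_x=w_y$, the terms without $b$ cancel and \eqref{e:laws} results. The functionals on both sides of \eqref{e:laws} are continuous on $\cE$. The time-integrated identities therefore extend to all $w_0\in\cE$, by density and continuous dependence.

\paragraph{Coercivity.}
The change of variables $\x\mapsto(a(x+qy),a^2y)$ preserves $\cE$ and reduces $\cL$ to a multiple of the operator with $a=1$, $q=0$. For that case Liu and Wei \cite{LW} proved two facts: $\cL$ has Morse index one, and every smooth solution of $(f_{xx}-f+Uf)_{xx}=f_{yy}$ that tends to zero at infinity is a combination of $U_x$ and $U_y$. The symbol of $\cL+U$ is at least $c(1+|\mathbf k|)$. So any element of the kernel of $\cL$ in $\cE$ lies in every $H^s$, and the kernel is spanned by $U_x$ and $U_y$.

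By \eqref{e:Lid}, $\ip{\cL\partial_aU}{\partial_aU}=-96\pi a<0$, and every $f\perp U$ is $\cL$-orthogonal to $\partial_aU$. Since the Morse index is one, the form is nonnegative on $U^\perp$. If it vanishes at some $f\perp U$, then by the Cauchy-Schwarz inequality $\cL f$ annihilates $U^\perp$. It also annihilates $\partial_aU$, so $f$ is in the kernel.

Suppose now that \eqref{e:coercive} fails for some $\p$. Then there are $f_j$ with $\|f_j\|=1$, $\limsup\ip{\cL f_j}{f_j}\le0$, $\ip{f_j}U\to0$ and $\ip{f_j}{\nabla U}\to0$. Pass to a weak limit $f$. Since $\cE$ embeds compactly in $L^2_{\rm loc}$ and $U$ decays, $\ip U{f_j^2}\to\ip U{f^2}$. Hence $\ip{\cL f}f\le0$ and $f\perp U,U_x,U_y$, which forces $f=0$. But then $\ip{(\cL+U)f_j}{f_j}\to0$, contradicting $\|f_j\|=1$. Local uniformity follows because the forms in \eqref{e:coercive} depend continuously on $\p$ in norm.

\end{document}
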